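\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{$P$-wave superfluidity of atomic fermions in a lattice with one flux quantum per cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider identical fermionic atoms with a short-range $p$-wave attraction $g$ in a weak two-dimensional optical lattice threaded by one quantum of synthetic magnetic flux per cell. In a given lattice without flux the critical temperature is exponentially small in $1/|g|$. One then has to work close to a Feshbach resonance, where three-body recombination is fast. With the flux, the lattice depth controls the bandwidth and leaves the interaction unchanged. We find the pairing form factors in closed form and show that, at weak coupling and any filling other than one half, the superfluid has a nodeless gap of definite chirality and an odd Chern number. If the bandwidth is scaled with the interaction, the gas stays weakly coupled and the critical temperature is linear in $|g|$. Furthermore, the leading recombination amplitude vanishes identically in the lowest Landau level, and the rate restored by the lattice carries an extra factor of order $g^2$. The product of the critical temperature and the lifetime therefore grows as a power law when one moves away from the resonance, instead of vanishing exponentially.
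\end{abstract}
\maketitle

\section{Introduction}

A two-dimensional (2D) superfluid of identical fermions with $p_x+ip_y$ pairing supports Majorana modes, and its vortices obey non-Abelian statistics~\cite{ReadGreen,Ivanov}. Cold atoms are a natural setting for this phase, since their $p$-wave interaction can be tuned with Feshbach resonances~\cite{Gurarie}.

The difficulty lies in how pairing and losses depend on the interaction. The critical temperature $T_c$ is exponentially small in the inverse scattering volume. The three-body recombination rate follows only a power law, with exponent $8/3$ on the wing of the resonance~\cite{Suno,Yoshida}. Detuning thus destroys pairing much faster than it removes losses, while near the resonance the gas is short-lived~\cite{Levinsen}. Quasi-1D confinement has been explored as a remedy~\cite{Mehta,Marcum,Chang}. Recombination can also be blocked dissipatively~\cite{Han} or avoided by isolating pairs on lattice sites~\cite{Venu}.

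Fedorov, Yudson, and Shlyapnikov~\cite{FYS} examined what a 2D lattice does for this problem. For a dilute gas in the Kronig-Penney lattice they found that the BCS coupling constant $\lambda_c$ is smaller than its free-space value $\lambda_c^0$, and that recombination is reduced by a factor $\mathcal F_3$. In their main example $\lambda_c/\lambda_c^0\simeq0.7$ and $\mathcal F_3\simeq0.05$. These factors do not depend on the interaction, so the competition between an exponential and a power law remains.

In this paper we change both dependences by adding a synthetic magnetic field with one flux quantum per cell. We use the approximations of Ref.~\cite{FYS}, namely weak-coupling BCS theory and the golden rule for losses. At a fixed density and a suitably chosen lattice depth we obtain a topological superfluid with
\begin{equation}\label{main}
T_c\propto\lambda_c^0E_F^0,\qquad \mathcal F_3\le{\rm const}\times(\lambda_c^0)^2\qquad(\lambda_c^0\to0),
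\end{equation}
where $E_F^0$ is the free-space Fermi energy. The results are not restricted to small filling.

Several ingredients are known. In the lowest Landau level (LLL) a short-range $p$-wave interaction reduces to a single Haldane pseudopotential~\cite{Haldane,Regnault}. Without a lattice, attraction leads to phase separation~\cite{Moller}. Three fermions in the LLL have relative angular momentum of at least three~\cite{SRC}, and a similar third-order zero of the wavefunction underlies the 1D threshold law~\cite{Mehta}. A linear dependence of $T_c$ on the interaction is familiar for flat bands~\cite{Kopnin,Peotta}, and theta-function gaps for superconductors in high fields~\cite{Rasolt,Chaudhary}. Topological superconductivity in periodically modulated Landau levels has been found for spin-orbit-coupled electrons~\cite{Schirmer} and, numerically, for repulsive spinless electrons~\cite{Guerci,Fonseca}. What we add is an analytic, controlled solution for attractive identical atoms together with explicit bounds on their recombination. The effect of rapid rotation on the stability of such a gas was listed as an open question in Ref.~\cite{Cooper08}.

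Section~\ref{sec:general} collects the general relations. In Sec.~\ref{sec:scalar} we show why Eq.~(\ref{main}) cannot hold in a given lattice without flux. Section~\ref{sec:pairing} solves the pairing problem with flux, Sec.~\ref{sec:loss} treats inelastic decay, and Sec.~\ref{sec:conclusion} contains estimates and conclusions.

\section{General relations}\label{sec:general}

We set $\hbar=1$ and take the area of the system to be unity. The atoms have mass $m$ and 2D density $n$, and their motion along $z$ is frozen. The single-particle Hamiltonian is
\begin{equation}
\hat h=\frac{\bm\Pi^2}{2m}+U({\bf r}),\qquad\bm\Pi=-i\nabla-{\bf A},
\end{equation}
where $U$ has period $b$. The Bloch functions and energies of the lowest band are $\chi_{\bf k}$ and $E_{\bf k}$.

As in Ref.~\cite{FYS}, collisions take place at distances much smaller than $b$. The interaction then involves only the gradient of the pair wavefunction in the relative coordinate ${\bf r}={\bf r}_1-{\bf r}_2$. For the pair $\Psi_{\bf k}=\chi_{\bf k}({\bf r}_1)\chi_{-\bf k}({\bf r}_2)$, with center of mass ${\bf R}=(X,Y)$, the matrix element is
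\begin{equation}\label{V}
V({\bf k},{\bf k}')=2g\int d^2R\;\nabla_{\bf r}\Psi_{\bf k}^*\cdot\nabla_{\bf r}\Psi_{{\bf k}'}\Big|_{{\bf r}=0}.
\end{equation}
In free space this is $2g\,{\bf k}\cdot{\bf k}'$, so the $p$-wave amplitude is $gkk'$. The constant $g<0$ is proportional to the scattering volume divided by the confinement length. We assume $m|g|\ll b^2$ and neglect the energy dependence of $g$. Both assumptions improve with increasing detuning.

The gap equation is
\begin{equation}\label{gap}
\Delta({\bf k})=-\int\frac{d^2k'}{(2\pi)^2}V({\bf k},{\bf k}')\Delta({\bf k}')\frac{\tanh(\mathcal E_{{\bf k}'}/2T)}{2\mathcal E_{{\bf k}'}},\qquad
\mathcal E_{\bf k}=\sqrt{(E_{\bf k}-\mu)^2+|\Delta({\bf k})|^2}.
\end{equation}
At weak coupling it gives $T_c\sim E_F\exp(-1/\lambda_c)$, which is close to the Kosterlitz-Thouless temperature~\cite{Miyake}. Here $E_F$ is counted from the band bottom, and $\lambda_c$ is the largest eigenvalue of the kernel $-V$ with the measure $\delta(E_{\bf k}-\mu)d^2k/(2\pi)^2$. In free space
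\begin{equation}\label{free}
\lambda_c^0=2m|g|n,\qquad E_F^0=2\pi n/m .
\end{equation}

The golden-rule recombination rate~\cite{FYS} contains three field operators at nearby points. To lowest order in their separations,
\begin{equation}
\hat\psi({\bf R}+{\bf r}/2)\hat\psi({\bf R}-{\bf r}/2)\hat\psi({\bf R}+{\bf r}')=-[{\bf r}\times{\bf r}']_z\,\hat O({\bf R}),\qquad
\hat O=\hat\psi\,\partial_x\hat\psi\,\partial_y\hat\psi .
\end{equation}
The number of recombination events per unit time is therefore
\begin{equation}\label{W3}
W_3=K_3\int d^2R\,\langle\hat O^\dagger\hat O\rangle ,
\end{equation}
where $K_3$ is set by short distances and depends on $g$ but not on the lattice. In the free degenerate gas $\langle k_x^2\rangle=\langle k_y^2\rangle=\pi n$, and Wick's theorem gives $W_3^{\rm free}=\pi^2K_3n^5$. With $\mathcal F_3=W_3/W_3^{\rm free}$, the lifetime $\tau$ is given by
\begin{equation}\label{tau}
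\tau^{-1}=3\pi^2K_3n^4\mathcal F_3 .
\end{equation}

\section{Short-range interacting fermions in a lattice without flux}\label{sec:scalar}

Let ${\bf A}=0$, with arbitrary periodic $U$ and arbitrary filling of the lowest band. Then $\chi_{-\bf k}=\chi_{\bf k}^*$, and at ${\bf r}=0$ we have $\nabla_{\bf r}\Psi_{\bf k}=i{\bf j}_{\bf k}$, where ${\bf j}_{\bf k}={\rm Im}\,\chi_{\bf k}^*\nabla\chi_{\bf k}$. The kernel $-V$ is non-negative, so its largest eigenvalue does not exceed its trace:
\begin{equation}
\lambda_c\le2|g|\int\frac{d^2k}{(2\pi)^2}\delta(E_{\bf k}-\mu)\int d^2R\;{\bf j}_{\bf k}^2 .
\end{equation}
The same current enters the energy, because $|\nabla\chi_{\bf k}|^2=(\nabla|\chi_{\bf k}|)^2+{\bf j}_{\bf k}^2/|\chi_{\bf k}|^2$. The function $|\chi_{\bf k}|$ is periodic, and by the variational principle its energy is not below the band bottom $E_{\rm min}$. Hence $\int d^2R\,{\bf j}_{\bf k}^2\le2mP(E_{\bf k}-E_{\rm min})$, where $P$ is the largest value of $|\chi_{\bf k}({\bf R})|^2$ for ${\bf k}$ on the Fermi surface. In terms of the density of states $\rho(\mu)$ we obtain
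\begin{equation}\label{nogo}
\lambda_c\le2P\,\frac{\rho(\mu)E_F}{n}\,\lambda_c^0 .
\end{equation}

The factor $\rho E_F/n$ equals unity at small filling. It depends on the shape of the band but not on its width. Thus, narrowing the band does not by itself help, since the interaction is carried by the same current as the dispersion. In any given lattice of this kind, at a fixed filling away from van Hove singularities, $T_c$ falls exponentially for $g\to0$. So does $T_c\tau$, as long as $K_3$ decreases no faster than a power of $|g|$.

A magnetic field invalidates this argument. Cyclotron motion gives the wavefunctions large gradients, and the associated energy is the same for all states of the band.

\section{Superfluid $p$-wave pairing in the lattice with flux}\label{sec:pairing}

We now take
\begin{equation}
{\bf A}=(0,x/\ell^2),\qquad U=-U_0\left[\cos\frac{2\pi x}{b}+\cos\frac{2\pi y}{b}\right],\qquad b^2=2\pi\ell^2 ,
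\end{equation}
with $U_0>0$ small compared to the cyclotron frequency $\omega_c=1/m\ell^2$. The filling factor is $\nu=nb^2<1$, and $E_F^0=\nu\omega_c$. To leading order the Bloch functions are those of the LLL,
\begin{equation}\label{chi}
\chi_{\bf k}=2^{1/4}\sum_j\exp\left[ik_xbj+ip_jy-\frac{(x-p_j\ell^2)^2}{2\ell^2}\right],\qquad p_j=k_y+\frac{2\pi j}{b}.
\end{equation}
We use the notation $u=k_xb/\pi$, $v=k_yb/\pi$, $c_{x,y}=\cos k_{x,y}b$, $s_{x,y}=\sin k_{x,y}b$, and $q=e^{-\pi/2}$. The expectation value of $U$ in the state (\ref{chi}) is
\begin{equation}\label{disp}
E_{\bf k}=-J(c_x+c_y),\qquad J=qU_0 .
\end{equation}
Corrections to Eqs.~(\ref{chi}) and (\ref{disp}) are of relative order $w=J/\omega_c$. We write $\mu=-\varepsilon J$, so that $0<\varepsilon<2$ corresponds to $0<\nu<1/2$.

The wavefunctions (\ref{chi}) do not contain $U_0$, and neither does the interaction. The product of two Gaussians with wave vectors $p_1$ and $p_2$ in $\Psi_{\bf k}$ equals
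\begin{equation}
e^{i(p_1+p_2)Y-[X-(p_1+p_2)\ell^2/2]^2/\ell^2}\;e^{ipy-(x-2p\ell^2)^2/4\ell^2},\qquad p=\frac{p_1-p_2}{2},
\end{equation}
where $(x,y)$ is now the relative coordinate. The gradient of the second factor at ${\bf r}=0$ is $(1,i)\,p\,e^{-p^2\ell^2}$. The integers $j_1+j_2$ and $j_1-j_2$ have the same parity $a$, which is even ($e$) or odd ($o$). The double sum therefore factorizes:
\begin{equation}\label{grad}
\nabla_{\bf r}\Psi_{\bf k}\Big|_{{\bf r}=0}=\frac{(1,i)}{2\ell}\sum_{a=e,o}\Theta_a\!\left(\frac{2Y}{b},-\frac{2X}{b}\right)f_a(u,v),
\end{equation}
where
\begin{equation}
\Theta_a(u,v)=\sum_{j\in a}e^{-\pi(j+v)^2/2+i\pi ju},\qquad f_a=-\frac{2}{\sqrt\pi}\,\partial_v\Theta_a .
\end{equation}
Since $\int d^2R\,\Theta_a^*\Theta_{a'}=\delta_{aa'}/2$, Eq.~(\ref{V}) gives a kernel of rank two:
\begin{equation}\label{kernel}
V({\bf k},{\bf k}')=V_1b^2\sum_af_a^*({\bf k})f_a({\bf k}'),\qquad
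V_1=\frac{g}{4\pi\ell^4}=-\frac{\lambda_c^0E_F^0}{4\nu^2}.
\end{equation}
The energy $V_1$ is the Haldane pseudopotential.

To diagonalize the kernel we use the Jacobi functions $\theta_1(\zeta)$ and $\theta_3(\zeta)$ with nome $e^{-\pi}$ and argument $\zeta=\pi(u+iv)/2$. Squaring their series yields
\begin{equation}\label{add}
e^{-\pi v^2/2}\theta_1^2=t_o\Theta_e-t_e\Theta_o,\qquad e^{-\pi v^2/2}\theta_3^2=t_e\Theta_e+t_o\Theta_o .
\end{equation}
Here $t_a=\Theta_a(0,0)$ and $t_e^2+t_o^2=\theta_3^2(0)\equiv\beta=1.1803$. The combinations
\begin{equation}
h_1=(t_of_e-t_ef_o)/\sqrt\beta,\qquad h_3=(t_ef_e+t_of_o)/\sqrt\beta
\end{equation}
are an orthogonal transformation of $f_e$ and $f_o$, and may replace them in Eq.~(\ref{kernel}). By Eq.~(\ref{add}), $h_\alpha=-2(\pi\beta)^{-1/2}\partial_v(e^{-\pi v^2/2}\theta_\alpha^2)$ for $\alpha=1,3$. The operator $\partial_v+i\partial_u$ annihilates $\theta_\alpha^*$, and so this can be written as
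\begin{equation}\label{h}
h_\alpha=-\sqrt{\frac{2}{\pi\beta}}\;\frac{\theta_\alpha}{\theta_\alpha^*}\,(\partial_v+i\partial_u)B_\alpha,\qquad B_\alpha=\sqrt2\,e^{-\pi v^2/2}|\theta_\alpha|^2 .
\end{equation}
Poisson summation gives
\begin{equation}\label{B}
B_1=\sum_{j,l}(-1)^{j+l+jl}q^{j^2+l^2}e^{i\pi(ju+lv)},\qquad B_3(u,v)=B_1(u+1,v+1).
\end{equation}

A rotation of ${\bf k}$ by $\pi/2$ sends $\zeta$ to $i\zeta$ and leaves $B_1$, $B_3$, and $E_{\bf k}$ invariant. Jacobi's imaginary transformation gives $\theta_1(i\zeta)=ie^{\zeta^2/\pi}\theta_1(\zeta)$ and $\theta_3(i\zeta)=e^{\zeta^2/\pi}\theta_3(\zeta)$. Hence $h_1^*h_3$ changes sign under the rotation, while $|h_\alpha|^2$ does not. The two channels decouple, with coupling constants
\begin{equation}\label{lambda}
\lambda_\alpha=\frac{|V_1|}{J}\Lambda_\alpha,\qquad\Lambda_\alpha=\left\langle\delta(c_x+c_y-\varepsilon)\,|h_\alpha|^2\right\rangle_{\rm BZ},
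\end{equation}
where the brackets denote the average over the Brillouin zone.

We next locate the zeros of the form factors. In Eq.~(\ref{B}) the exponential can be replaced with the product of Chebyshev polynomials $T_{|j|}(c_x)T_{|l|}(c_y)$. Defining $Q(c_x,c_y)=-(2q)^{-1}\partial B_1/\partial c_x$, we have
\begin{equation}\label{hQ}
|h_1|^2=c_0\left[s_x^2Q^2(c_x,c_y)+s_y^2Q^2(c_y,c_x)\right],\qquad c_0=8\pi q^2/\beta=0.920 .
\end{equation}
The expression for $|h_3|^2$ follows by reversing the signs of $c_x$ and $c_y$. We separate the first two terms of the series, $Q=1+2qc_y+\varrho$. On $[-1,1]$ one has $|T_j|\le1$, $|T_j'|\le j^2$, and $|T_j''|\le j^2(j^2-1)/3$. With $\sigma_i=\sum_jj^iq^{j^2}$, the remainder thus obeys
\begin{equation}\label{rem}
|\varrho|\le\frac{\sigma_0\sigma_2}{2q}-1-2q<0.055,\qquad
\|\nabla\varrho\|\le\frac{\sigma_0(\sigma_4-\sigma_2)/3+\sigma_2^2}{2q}-2q<0.082 ,
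\end{equation}
where $\|\nabla\varrho\|$ is the sum of the moduli of the derivatives with respect to $c_x$ and $c_y$. In particular $Q>0.52$. Both form factors therefore vanish only at the four points where $s_x=s_y=0$.

To find the stronger channel we write
\begin{equation}
Q^2(c_x,c_y)-Q^2(-c_x,-c_y)=8qc_y+\eta(c_x,c_y).
\end{equation}
The function $\eta$ is odd, and Eq.~(\ref{rem}) gives $|\eta|\le0.32$ and $\|\nabla\eta\|\le0.58$. On the Fermi surface $s_x^2c_y+s_y^2c_x=\varepsilon(1-c_xc_y)$, so that
\begin{equation}\label{diff}
\frac{|h_1|^2-|h_3|^2}{c_0}=8q\varepsilon(1-c_xc_y)+s_x^2\left[\eta(c_x,c_y)-\eta(-c_y,-c_x)\right]+\varepsilon(c_x-c_y)\,\eta(c_y,c_x).
\end{equation}
The two arguments in the square brackets differ by $(\varepsilon,\varepsilon)$, so the bracket is at most $0.58\varepsilon$ in modulus. Also, $s_x^2\le2(1-c_xc_y)$ and $|c_x-c_y|\le1-c_xc_y$. The right-hand side of Eq.~(\ref{diff}) is then at least $(8q-1.48)\,\varepsilon(1-c_xc_y)$, which is positive since $8q=1.66$. Thus $\lambda_c=\lambda_1>\lambda_3$ for all $\nu<1/2$. The shift $(u,v)\to(u+1,v+1)$ reverses $E_{\bf k}$ and interchanges $|h_1|$ and $|h_3|$, so the channel $h_3$ wins for $\nu>1/2$.

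For $\nu<1/2$ the order parameter is therefore $\Delta\propto h_1^*$. By rotational symmetry this form solves Eq.~(\ref{gap}) at all $T<T_c$. At weak coupling it has no competitor: the logarithmically large part of the gap equation is diagonal in $\alpha$, and the solution in the other channel has an exponentially smaller condensation energy. The gap has no nodes on the Fermi surface. Near ${\bf k}=0$, Eq.~(\ref{h}) gives $h_1\propto k_x+ik_y$, so the chirality is fixed by the direction of the field. According to Eqs.~(\ref{grad}) and (\ref{add}), the center-of-mass wavefunction of the pairs is proportional to $\theta_1^2$. It has one doubly quantized vortex per cell, as does the repulsively paired state of Ref.~\cite{Guerci}.

The Chern number follows by lowering $\mu$ at fixed $\Delta({\bf k})$ until the band is empty. The excitation gap closes once, at ${\bf k}=0$, in a single Dirac cone of unit winding. The Bogoliubov-de Gennes Chern number is thus $\pm1$, which is the non-Abelian weak-pairing phase~\cite{ReadGreen}. For $\nu>1/2$ we raise $\mu$ instead. One Dirac cone, at the zone corner, separates the superfluid from the filled Landau level, whose Bogoliubov-de Gennes Chern number is even. The Chern number of the superfluid is again odd.

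We now evaluate the coupling constant for $\nu<1/2$. Equations (\ref{kernel}) and (\ref{lambda}) give
\begin{equation}\label{ratio}
\frac{\lambda_c}{\lambda_c^0}=\frac{\Lambda_1}{4\nu w}.
\end{equation}
At small filling the effective mass is $m^*=m/2\pi w$. The identity $\theta_1'(0)^2=\beta^3/2$ yields $|h_1|^2=\pi\beta^5k^2b^2/4$, and hence
\begin{equation}\label{R}
\frac{\lambda_c}{\lambda_c^0}=\mathcal R\,\frac{m^*}{m},\qquad\mathcal R=\frac{\pi^2\beta^5}{4}\simeq5.65 .
\end{equation}
The amplitude ratio $\mathcal R$ is independent of $m^*$. In the Kronig-Penney lattice it is below unity and falls as $(m/m^*)^2$~\cite{FYS}.

At general filling we insert $Q\ge0.945+2qc_y$ into Eq.~(\ref{hQ}) and use $2(1-c_xc_y)=4-\varepsilon^2-s_x^2-s_y^2$. This gives
\begin{equation}\label{Lbound}
\Lambda_1\ge0.82\,\mathcal S+0.36\,\varepsilon\left[(4-\varepsilon^2)\mathcal D-\mathcal S\right].
\end{equation}
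The two square-lattice averages are expressed through complete elliptic integrals of modulus $\kappa=(1-\varepsilon^2/4)^{1/2}$:
\begin{equation}
\mathcal D=\langle\delta(c_x+c_y-\varepsilon)\rangle_{\rm BZ}=\frac{{\rm K}(\kappa)}{\pi^2},\qquad
\mathcal S=\langle\delta(c_x+c_y-\varepsilon)(s_x^2+s_y^2)\rangle_{\rm BZ}=\frac{4{\rm E}(\kappa)-\varepsilon^2{\rm K}(\kappa)}{\pi^2}.
\end{equation}
The filling factor is $\nu=\int_\varepsilon^2\mathcal D\,d\varepsilon'$. For $\varepsilon=1/2$ one has $\mathcal D=0.284$, $\mathcal S=0.364$, $\nu=0.308$, and $\Lambda_1\ge0.42$.

The ratio (\ref{ratio}) grows without bound as the lattice becomes \emph{weaker}. Let us fix $n$, $\nu$, and a small value of $\lambda_c$, and for each $g$ choose the depth such that $J=\Lambda_1|V_1|/\lambda_c$. Then
\begin{equation}\label{Tc}
T_c=C(\nu)\,J\,e^{-1/\lambda_c},\qquad J=\frac{\Lambda_1}{4\nu^2\lambda_c}\,\lambda_c^0E_F^0 .
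\end{equation}
This is the first relation in Eq.~(\ref{main}). The prefactor $C(\nu)$ absorbs the Hartree-Fock and polarization~\cite{GMB} corrections and does not depend on $g$. The neglected Landau-level mixing is governed by $w$ and $|V_1|/\omega_c$, both of which vanish for $g\to0$.

The linearity of Eq.~(\ref{Tc}) does not rest on the BCS approximation, since the Hamiltonian projected on the LLL is $|V_1|$ times an operator that depends only on $J/|V_1|$. Weak coupling, $|V_1|\ll J$, is what allows us to identify the phase and show that the coefficient is nonzero. It also keeps the Landau parameters small. Phase separation, which limits $T_c$ for attractive spinless fermions~\cite{Moller,Zhang}, is expected only at $|V_1|\sim J$.

\section{Inelastic decay processes}\label{sec:loss}

The operators $\Pi_\pm=\ell(\Pi_x\pm i\Pi_y)/\sqrt2$ lower ($\Pi_+$) and raise ($\Pi_-$) the Landau-level index. Since $\hat\psi^2({\bf R})=0$, the derivatives in $\hat O$ may be replaced with covariant ones. With $\hat\psi_\pm=\Pi_\pm\hat\psi$ we get
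\begin{equation}\label{O}
\hat O=i\ell^{-2}\,\hat\psi\,\hat\psi_-\hat\psi_+ .
\end{equation}
The operator $\hat\psi_+$ annihilates every many-body state of the LLL. The rate (\ref{W3}) therefore vanishes for all such states, whatever their filling and correlations. The pairing interaction survives because it involves only $\hat\psi\hat\psi_-$.

The origin of the cancellation is a selection rule. The combination $[{\bf r}\times{\bf r}']_z$ has relative angular momentum $M=0$. In the LLL a three-fermion wavefunction contains the factor $(z_1-z_2)(z_2-z_3)(z_3-z_1)$, with $z=x+iy$, and so has $M\ge3$.

The lattice restores a small rate by admixing higher Landau levels. It conserves ${\bf k}$. The matrix elements of the oscillator displacement operator give, for the coupling of the LLL to the level $N$,
\begin{equation}
|U_{N0}|^2=J^2\frac{\pi^N}{N!}\times
\begin{cases}s_x^2+s_y^2,&N\ \text{odd},\\(c_x-c_y)^2,&N\equiv2\pmod4,\\(c_x+c_y)^2,&N\equiv0\pmod4.\end{cases}
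\end{equation}
First-order perturbation theory for the Bloch functions then yields
\begin{equation}
\int d^2R\,|\Pi_+\chi_{\bf k}|^2=\sum_{N\ge1}\frac{N|U_{N0}|^2}{(N\omega_c)^2}
=w^2\left[a_1(s_x^2+s_y^2)+a_2(c_x-c_y)^2+a_0(c_x+c_y)^2\right].
\end{equation}
The constants $a_1=5.470$, $a_2=2.693$, and $a_0=1.044$ are the sums of $\pi^N/(N\,N!)$ over the three classes of $N\ge1$. Both $a_2$ and $a_0$ are less than $a_1/2$, and $2(s_x^2+s_y^2)+(c_x-c_y)^2+(c_x+c_y)^2=4$. The square bracket is thus at most $2a_1$. For any many-body state of the lowest band it follows that
\begin{equation}\label{plus}
\int d^2R\,\langle\hat\psi_+^\dagger\hat\psi_+\rangle\le2a_1w^2n .
\end{equation}

Restricted to this band, $\hat\psi({\bf R})$ and $\hat\psi_-({\bf R})$ are bounded operators. Their squared norms are $\sum_{\bf k}|\chi_{\bf k}|^2$ and $\sum_{\bf k}|\Pi_-\chi_{\bf k}|^2$. To leading order in $w$ both equal $1/b^2$, the density of a filled Landau level. Hence $\langle\hat O^\dagger\hat O\rangle\le(\ell b)^{-4}\langle\hat\psi_+^\dagger\hat\psi_+\rangle$, and Eq.~(\ref{plus}) gives
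\begin{equation}\label{F3any}
\mathcal F_3\le\frac{8a_1w^2}{\nu^4}\simeq\frac{44\,w^2}{\nu^4}.
\end{equation}
This holds for every state of the band, including the superfluid.

For the weakly interacting gas we can improve the constant by using Wick's theorem, as in Ref.~\cite{FYS}. Then $\ell^4\langle\hat O^\dagger\hat O\rangle$ is the determinant of the $3\times3$ Gram matrix of $\hat\psi$, $\hat\psi_-$, and $\hat\psi_+$. By Fischer's inequality it does not exceed $D_2\langle\hat\psi_+^\dagger\hat\psi_+\rangle$, where
\begin{equation}
D_2=\frac12\sum_{{\bf k}_1,{\bf k}_2}n_{{\bf k}_1}n_{{\bf k}_2}\left|\chi_{{\bf k}_1}\Pi_-\chi_{{\bf k}_2}-\chi_{{\bf k}_2}\Pi_-\chi_{{\bf k}_1}\right|^2
=\sum_{{\bf k}_1,{\bf k}_2}n_{{\bf k}_1}n_{{\bf k}_2}\Big|\sum_a\Theta_af_a\Big|^2
\end{equation}
and $n_{\bf k}$ are the occupation numbers. The second equality follows from Eq.~(\ref{grad}) with ${\bf k}=({\bf k}_1-{\bf k}_2)/2$. A nonzero total momentum only shifts the arguments of $\Theta_a$ and adds a common phase. Poisson summation gives
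\begin{align}
\sum_a|\Theta_a|^2&=\sum_{j,l}e^{-\pi(j^2+l^2)}e^{2\pi i(ju+lv)}\le\beta,\\
\sum_a|f_a|^2&=2\sum_{j,l}\left[1-2\pi(j^2+l^2)\right]e^{-\pi(j^2+l^2)}e^{2\pi i(ju+lv)} .
\end{align}
In the second series all coefficients except the constant one are negative. After the summation over ${\bf k}_1$ and ${\bf k}_2$ they multiply the non-negative quantities $|\sum_{\bf k}n_{\bf k}e^{ib(jk_x+lk_y)}|^2$. The Cauchy-Schwarz inequality therefore gives $D_2\le2\beta n^2$. Together with Eq.~(\ref{plus}), this yields
\begin{equation}\label{F3}
\mathcal F_3\le\frac{16\beta a_1w^2}{\nu^2}<104\left(\frac{J}{E_F^0}\right)^2 .
\end{equation}
With $J$ from Eq.~(\ref{Tc}), either bound gives the second relation in Eq.~(\ref{main}). From Eq.~(\ref{tau}) we conclude that, at fixed $n$, $\nu$, and $\lambda_c$,
\begin{equation}\label{merit}
T_c\tau\ge\frac{\rm const}{|g|\,K_3}.
\end{equation}
The right-hand side increases with detuning even if $K_3$ stays constant. For $K_3\propto|g|^{8/3}$ it grows as $|g|^{-11/3}$.

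Two contributions lie beyond the approximations of Ref.~\cite{FYS} and of the above derivation. They matter here because the leading term cancels. We estimate them by power counting and have not calculated their coefficients.

The first is Landau-level mixing by the interaction. For three atoms it cannot populate the $M=0$ channel, because axially symmetric forces conserve $M$. A fourth atom produces an amplitude of order $V_1/\omega_c$. The resulting rate has the same $g^2$ scaling as Eq.~(\ref{F3}) and is smaller by $(V_1/J)^2$.

The second is recombination directly from the $M=3$ channel, which involves one more power of the interatomic separation. It adds to $\mathcal F_3$ a term of order $r_*^2/\ell^2$, where $r_*\ll\ell$ is the size of the recombination region. Once $w$ falls below about $r_*/\ell$, Eq.~(\ref{merit}) crosses over to $T_c\tau\propto|g|/K_3$. This still grows as long as $K_3$ decreases faster than $|g|$.

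Two-body relaxation is absent for atoms in the lowest hyperfine state. For other states it can be described by a constant imaginary part of $1/g$~\cite{Kurlov}, so that ${\rm Im}\,V_1\propto g^2$. Its rate divided by $T_c$ is then proportional to $|g|$ and also decreases with detuning.

\section{Conclusions and outlook}\label{sec:conclusion}

One flux quantum per cell has two effects on identical lattice fermions. It separates the bandwidth from the $p$-wave interaction, which turns the exponential dependence of $T_c$ on the scattering volume into a linear one. It also forbids the dominant recombination channel. The resulting superfluid is weakly coupled, fully gapped, and topological, and it becomes more stable on the time scale $1/T_c$ as one leaves the resonance.

For an order-of-magnitude comparison we take $\varepsilon=1/2$ ($\nu\simeq0.31$) and $w=0.02$ ($U_0\simeq0.1\,\omega_c$). Equations (\ref{ratio}), (\ref{Lbound}), and (\ref{F3}) give $\lambda_c/\lambda_c^0\ge17$ and $\mathcal F_3\le0.44$, and the Fermi energy is $E_F\simeq0.1E_F^0$. The Kronig-Penney example of Ref.~\cite{FYS} has $\lambda_c/\lambda_c^0\simeq0.7$, $\mathcal F_3\simeq0.05$, and $E_F\simeq0.5E_F^0$. At the same density and the same $\lambda_c$, our scheme needs a scattering volume at least 24 times smaller, and $T_c$ is about five times lower. If $K_3\propto|g|^{8/3}$, the lifetime is at least 500 times longer, so $T_c\tau$ gains about two orders of magnitude. Each further halving of $w$ and $g$ raises the bound (\ref{merit}) by a factor of $2^{11/3}\simeq13$. Like the estimates of Ref.~\cite{FYS}, these figures treat $g$ and $K_3$ as independent of energy. For a narrow resonance this requires a detuning large compared to $\omega_c$.

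The price is a strong synthetic field. For $^6$Li with the above parameters, $b=0.8\,\mu$m corresponds to $n\simeq5\times10^7\,$cm$^{-2}$, $\omega_c/2\pi\simeq17\,$kHz, and $E_F\simeq25\,$nK. For $b=0.3\,\mu$m one has $\omega_c/2\pi\simeq120\,$kHz and $E_F\simeq170\,$nK. Critical temperatures of a few nanokelvin thus call for the flux densities of optical flux lattices~\cite{Cooper11,Nascimbene,Sommer}.

The field in such lattices is not uniform, but they can be tuned to the Aharonov-Casher form~\cite{AC,Sommer}. The flat band then consists of LLL functions multiplied by a common positive periodic factor. This factor only multiplies $\hat O$ and the gradient (\ref{grad}), so the cancellation of the rate (\ref{W3}) and the rank-two structure of the pairing kernel persist. Optical flux lattices also mix internal states, which opens collision channels that we have not considered. Including them is the next step toward a specific experimental proposal.

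\end{document}
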